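# Short Proofs of Rate Splitting and Water-Filling for One-Way Key Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Cuff and Verdú proved that rate splitting is optimal for key generation from product sources with limited one-way communication. As their main application, they obtained a water-filling formula for stationary Gaussian processes. We give shorter proofs of both theorems. Rate splitting follows by freezing one observation at a time in a given code, with no single-letter converse. The Gaussian formula follows from a rejection-sampling code, one use of the entropy power inequality, and Szegő's theorem on Toeplitz determinants. This proof does not need the Wiener class assumption. It also gives an explicit formula for vector Gaussian sources without any commutativity condition.

## I. Introduction

Two terminals with correlated observations can agree on a secret key by public discussion. When the discussion is a single message of rate $r$, the basic quantity is the largest key rate $R(r)$. Csiszár and Narayan [2] expressed it as an optimization over auxiliary random variables for finite memoryless sources. Watanabe and Oohama [3] reduced the vector Gaussian case to a nonconvex matrix problem, which they solved for $r=\infty$.

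The central result of Liu, Cuff and Verdú [1, Theorem 1] is that a product of $L$ sources satisfies
$$R(r)=\max_{r_1+\dots+r_L\le r}\ \sum_{i=1}^L R_i(r_i).\tag{1}$$
Their proof starts from the full characterization in [2]. It then builds auxiliary variables for each factor, using the Csiszár sum identity twice. We work on the code itself and need only the achievability half of [2]. The hybrid observation we use, part Bob's and part Eve's, is the one in [1, Appendix A] and goes back to [4].

The larger saving concerns stationary Gaussian processes [1, Theorem 6], whose proof fills Sections IV–V and Appendices F–I of [1]. That proof approximates the process by a circulant one in order to diagonalize five covariance matrices at once. It also relies on the main theorem of [3]. We show that only two matrices matter, the error covariances $\mathbf\Sigma_{X|Y}$ and $\mathbf\Sigma_{X|Z}$. Two covariance matrices can always be diagonalized by one change of variables, so the source never has to be approximated.

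Several ideas in the Gaussian proof are borrowed. The converse follows the outline of [3]: enhance Bob's observation in the sense of [5], condition on Eve's, and apply the entropy power inequality. We write the enhancement down explicitly, which removes the KKT conditions and the perturbation argument of [3]. Generalized eigenvalues were used in this way for the wiretap channel in [6], and the case $\mu=0$ of our enhancement appears in [7]. Tian and Chen [8] solved a related degraded source coding problem by simultaneous diagonalization. Our code combines rejection sampling [9], the Jensen argument for privacy amplification [10], [11], and the Gaussian equipartition property [12].

*Organization.* Section II gives the model and the three classical facts we use. Section III states the results and proves (1). Sections IV and V treat achievability and the converse for Gaussian vectors, and Section VI passes to stationary processes. Section VII compares the proofs.

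## II. Preliminaries

### A. The Key Generation Model

Logarithms are natural, alphabets are standard Borel spaces, and Gaussian variables are real and centered.

Alice, Bob and Eve observe $X^n$, $Y^n$ and $Z^n$. From $X^n$, possibly at random, Alice produces a key $K$ and a public message $W$ in finite sets $\mathcal K$ and $\mathcal W$. Bob computes $\hat K$ from $(W,Y^n)$. As in [1], set
$$\epsilon_n=\mathbb P[\hat K\ne K],\qquad \nu_n=\log|\mathcal K|-H(K|W,Z^n).$$
A pair $(R,r)\in\mathbb R\times[0,\infty)$ is *achievable* if some sequence of schemes satisfies
$$\epsilon_n\to0,\quad \nu_n\to0,\quad \liminf\tfrac1n\log|\mathcal K|\ge R,\quad \limsup\tfrac1n\log|\mathcal W|\le r.$$
Let $\mathcal R$ be the set of achievable pairs, and let $R(r)=\sup\{R:(R,r)\in\mathcal R\}$.

A diagonal argument shows that $\mathcal R$ is closed, so $R(\cdot)$ is upper semicontinuous. For memoryless sources, time sharing shows that $\mathcal R$ is convex. The region depends only on the laws of $(X^n,Y^n)$ and $(X^n,Z^n)$.

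For a triple $(X,Y,Z)$ and any finite-valued $V=(K,W)$ generated from $X$, define
$$k=H(K|W,Z)-H(K|W,Y),\qquad c=I(V;X|Y)=H(V|Y)-H(V|X).\tag{2}$$
We write $k_n,c_n$ when the triple is $(X^n,Y^n,Z^n)$.

**Lemma 1.** *If $(R,r)$ is achievable and $R\ge0$, there are schemes with $\liminf k_n/n\ge R$ and $\limsup c_n/n\le r$.*

*Proof.* We may assume $\log|\mathcal K|=O(n)$. Indeed, if $|\mathcal K|>nm$ with $m=\lceil e^{nR}\rceil$, reduce both keys modulo $m$. By data processing for relative entropy, this raises $\nu_n$ by at most $\log(1+1/n)$. Fano's inequality now gives $H(K|W,Y^n)=o(n)$. Hence $k_n=\log|\mathcal K|-o(n)$ and $c_n\le H(V|Y^n)\le\log|\mathcal W|+o(n)$. ∎

### B. Three Classical Facts

**Fact 1** (direct part of [2, Theorem 2.6]). For a memoryless source $(X,Y,Z)$, every pair $(k,c)$ of the form (2) is achievable.

Treating blocks as letters, $(k_n/n,c_n/n)$ is achievable too. Fact 1 is stated in [2] for finite alphabets, and the Appendix deduces the general case.

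**Fact 2** (conditional entropy power inequality [13]). Let $\xi\in\mathbb R^m$ have finite second moment and finite $h(\xi|S)$. If $\zeta$ is a nondegenerate Gaussian vector independent of $(\xi,S)$, then
$$e^{2h(\xi+\zeta|S)/m}\ge e^{2h(\xi|S)/m}+e^{2h(\zeta)/m}.$$

For a function $s$ on the circle, write $\langle s\rangle=\frac1{2\pi}\int_0^{2\pi}s(\omega)\,d\omega$. For $s$ real, even and integrable, let $\mathbf T_n(s)$ be the $n\times n$ matrix with entries $\langle s\,e^{i(j-l)\omega}\rangle$. It is positive semidefinite if $s\ge0$, and positive definite if $s>0$ almost everywhere.

**Fact 3** (Szegő [14]). If $s\ge0$ and both $s$ and $\log s$ are integrable, then $\frac1n\log\det\mathbf T_n(s)\to\langle\log s\rangle$.

## III. Main Results

### A. Rate Splitting for Product Sources

**Theorem 1** ([1, Theorem 1]). *Consider a memoryless source with $P_{\mathbf{XY}}=\prod_{i=1}^LP_{X_iY_i}$ and $P_{\mathbf{XZ}}=\prod_{i=1}^LP_{X_iZ_i}$. Let $R_i(\cdot)$ be the key rate function of the $i$th factor. Then (1) holds. If the $R_i$ are differentiable, then at a maximizer the derivatives $R_i'(r_i)$ agree for all $i$ with $r_i>0$.*

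*Proof.* Only the two pairwise laws matter, so we may take the triples $(X_i,Y_i,Z_i)$ to be independent. The maximum in (1) exists by upper semicontinuity. Running separate schemes on the factors gives "$\ge$". For "$\le$", induction reduces us to $L=2$.

Take an achievable $(R,r)$ with $R\ge0$, and the schemes $V=(K,W)$ of Lemma 1. Let $X_i,Y_i,Z_i$ now denote blocks of length $n$, and let $\mathcal R_i$ be the region of factor $i$.

Freeze the value of $Z_2$. The first factor keeps its law, and $V$ becomes a random function of $X_1$ alone. Apply Fact 1 and average over the frozen value. Since $\mathcal R_1$ is closed and convex, it contains $(k',c')/n$, where
$$k'=H(K|W,Z_1,Z_2)-H(K|W,Y_1,Z_2),\qquad c'=I(V;X_1|Y_1,Z_2).$$
Freezing $Y_1$ instead shows that $\mathcal R_2$ contains $(k'',c'')/n$, where
$$k''=H(K|W,Y_1,Z_2)-H(K|W,Y_1,Y_2),\qquad c''=I(V;X_2|Y_1,Y_2).$$
Clearly $k'+k''=k_n$. Independence, data processing ($Z_2$ can be generated from $(X_2,Y_2)$) and the chain rule give
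$$c'=I(V,Z_2;X_1|Y_1)\le I(V,X_2,Y_2;X_1|Y_1)=I(V;X_1|X_2,Y_1,Y_2)=c_n-c''.$$
Along a subsequence, therefore, $(c',c'')/n\to(r_1,r_2)$ with $r_1+r_2\le r$. Since $k_n/n\le R_1(c'/n)+R_2(c''/n)$, upper semicontinuity gives $R\le R_1(r_1)+R_2(r_2)$.

Finally, if two factors with positive rates had different derivatives, moving a little rate between them would increase the sum. ∎

### B. Vector Gaussian Sources and Key per Bit of Communication

For $\mu>0$ and $\mu<\beta\le\infty$, put
$$f_\mu(\beta)=\frac12\log\frac{1+1/\mu}{1+1/\beta},\qquad g_\mu(\beta)=\frac12\log\frac{1+\beta}{1+\mu}.$$
Set both functions to zero for $\beta\le\mu$, and let $\varphi_\mu=g_\mu-\mu f_\mu$. For finite $\beta\ge\mu$,
$$\varphi_\mu(\beta)=\frac{1+\mu}2\log\frac{1+\beta}{1+\mu}-\frac\mu2\log\frac\beta\mu.\tag{3}$$
The derivative of (3) is $(\beta-\mu)/(2\beta(1+\beta))$, so $\varphi_\mu$ is nonnegative and nondecreasing.

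**Theorem 2.** *Consider a memoryless source of jointly Gaussian vectors with $\mathbf\Sigma_{X|Y}$ nonsingular. Let $1+\beta_i$ be the eigenvalues of $\mathbf\Sigma_{X|Y}^{-1}\mathbf\Sigma_{X|Z}$. For $\mu>0$ put $r_\mu=\sum_if_\mu(\beta_i)$ and $R_\mu=\sum_ig_\mu(\beta_i)$. Then*
$$R(r_\mu)=R_\mu,\qquad\text{and}\qquad R(r)\le R_\mu+\mu(r-r_\mu)\ \text{ for all }r\ge0.\tag{4}$$

The proof is in Section V.

*Remark 1.* For a product source, $\beta_i=(\rho^2_{X_iY_i}-\rho^2_{X_iZ_i})/(1-\rho^2_{X_iY_i})$, and we recover [1, Theorem 2]. In [1] this formula is extended to sources for which
$$\mathbf G=\mathbf I-\mathbf\Sigma_X^{-1/2}\mathbf\Sigma_{X|Y}\mathbf\Sigma_X^{-1/2}\quad\text{and}\quad\mathbf H=\mathbf I-\mathbf\Sigma_X^{-1/2}\mathbf\Sigma_{X|Z}\mathbf\Sigma_X^{-1/2}$$
commute. To our knowledge, the formula for general sources at finite $r$ is new. Its limit as $\mu\downarrow0$ is in [3].

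**Corollary 1** ([1, Theorem 5]). *In the setting of Theorem 2,*
$$\sup_{r>0}R(r)/r=\max_i\beta_i^+=\lambda^+_{\max}\big((\mathbf G-\mathbf H)(\mathbf I-\mathbf G)^{-1}\big).$$

*Proof.* If $\mu>\max_i\beta_i^+$, then (4) reads $R(r)\le\mu r$. If $0<\mu<\max_i\beta_i$, then $r_\mu>0$, and $R_\mu\ge\mu r_\mu$ because $\varphi_\mu\ge0$. The displayed matrix is similar to $\mathbf\Sigma_{X|Y}^{-1}\mathbf\Sigma_{X|Z}-\mathbf I$. ∎

### C. Stationary Gaussian Processes

Let $\mathbb X,\mathbb Y,\mathbb Z$ be jointly stationary Gaussian processes with spectral densities. The errors in estimating $\mathbb X$ from all of $\mathbb Y$, and from all of $\mathbb Z$, have spectral densities
$$a=S_X-\frac{|S_{XY}|^2}{S_Y},\qquad b=S_X-\frac{|S_{XZ}|^2}{S_Z}.$$
Each fraction is read as zero where its denominator vanishes.

**Theorem 3.** *Assume $\langle\log(a+b)\rangle>-\infty$, and let $\beta=b/a-1\in[-1,\infty]$. Then (4) holds for every $\mu>0$, with*
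$$r_\mu=\langle f_\mu(\beta)\rangle=\frac1{4\pi}\int_{\beta>\mu}\log\frac{\beta(1+\mu)}{(1+\beta)\mu}\,d\omega,\qquad R_\mu=\langle g_\mu(\beta)\rangle=\frac1{4\pi}\int_{\beta>\mu}\log\frac{1+\beta}{1+\mu}\,d\omega.$$
*The value $R_\mu=\infty$ is allowed.*

The proof is in Section VI.

*Remark 2.* This contains [1, Theorem 6]. There the spectra are in the Wiener class, hence continuous, and the fraction $\beta=S_YS_Z(b-a)/(S_YS_Za)$ is assumed never to be $0/0$. So $S_Y$, $S_Z$ and $a+b$ are positive and continuous, and $\log(a+b)$ is bounded. Theorem 3 also allows $S_Z$ to vanish, a case left aside at the end of [1, Section V].

*Remark 3.* In both theorems, (4) determines the whole curve. The rate $r_\mu$ is continuous in $\mu$ and tends to $0$ as $\mu\to\infty$. It tends to $\infty$ as $\mu\downarrow0$, unless all $\beta_i\le0$ (respectively, $\beta\le0$ almost everywhere). In that case (4) gives $R\equiv0$. Finally, $R(0)=\lim_{r\downarrow0}R(r)$.

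## IV. Achievability for Gaussian Sources

Write $X,Y,Z$ for the blocks of length $n$ of any Gaussian source, with or without memory. Let $U=\tilde X+Q$, where $\tilde X$ is a linear function of $X$ of dimension $O(n)$ and $Q$ is independent nondegenerate Gaussian noise. For $S\in\{X,Y,Z\}$ put $I_S=I(U;S)$. Then
$$I_X-I_S=\frac12\log\frac{\det(\mathbf\Sigma_{\tilde X|S}+\mathbf\Sigma_Q)}{\det\mathbf\Sigma_Q}.\tag{5}$$

**Lemma 2.** *If $(I_X-I_Y)/n\to r$ and $(I_Y-I_Z)/n\to R$, both finite, then $(R,r)$ is achievable.*

*Proof.* We may assume $R>0$. Fix $0<\delta<R/4$, and let $\imath(u;s)=\log\frac{p(u|s)}{p(u)}$. Call $(U,X,Y,Z)$ *typical* if $|\imath(U;S)-I_S|\le n\delta$ for all three choices of $S$. Each of $-\log p(U)$ and $-\log p(U|S)$ is a constant plus half a $\chi^2$ variable with $O(n)$ degrees of freedom. So typicality fails with exponentially small probability.

*The code.* Put
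$$\alpha=I_X+n\delta,\quad M=\lceil ne^\alpha\rceil,\quad|\mathcal W|=\lceil e^{I_X-I_Y+3n\delta}\rceil,\quad|\mathcal K|=\lceil e^{I_Y-I_Z-4n\delta}\rceil.$$
Draw codewords $U_1,\dots,U_M$ from $p(u)$ and uniform labels $\ell_0,\dots,\ell_M\in\mathcal K\times\mathcal W$, all independently. Alice scans the codewords in order. She accepts $U_j$ with probability $e^{\imath(U_j;X)-\alpha}$ if this number is at most one, and rejects it otherwise. Let $J$ be the first accepted index, or $0$ if there is none. She sets $(K,W)=\ell_J$. The labels are independent of the source, the codewords and $J$ jointly.

Given $X=x$, each trial succeeds with probability at most $e^{-\alpha}$. Hence, at any $u$ with $\imath(u;x)\le\alpha$, the accepted codeword has density at least
$$e^{-\alpha}p(u|x)\sum_{j=0}^{M-1}(1-e^{-\alpha})^j\ge(1-e^{-n})\,p(u|x).$$
Let $E$ be the event that $J\ne0$ and $(U_J,X,Y,Z)$ is typical. The density bound shows that $\mathbb P[E^c]$ is exponentially small.

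*Reliability.* Bob lists the indices $j$ with $\imath(U_j;Y)\ge I_Y-n\delta$. He outputs the key of a listed index whose message label is $W$. On $E$, the index $J$ is listed. Each $U_j$ is independent of $Y$, so by Markov's inequality the list has mean size at most $Me^{-I_Y+n\delta}$. Each $j\ne J$ has message label $W$ with probability $1/|\mathcal W|$. Averaging over codes,
$$\mathbb E\,\epsilon_n\le\mathbb P[E^c]+2ne^{-n\delta}\to0.$$

*Secrecy.* Let $p_j=\mathbb P[J=j\mid Z,U_1,\dots,U_M]$. Since $\mathbb E[p(u|X)\mid Z]=p(u|Z)$, averaging the acceptance probability over $X$ gives
$$p_j\le e^{\imath(U_j;Z)-\alpha}\qquad(j\ge1).$$
Put $N=|\mathcal K||\mathcal W|$. For large $n$, it follows that $Np_J\le4e^{-n\delta}$ on $E$. Every fixed code has $\nu_n\le\log N-H(K,W|Z)$. Jensen's inequality over the labels therefore gives
$$\mathbb E\,\nu_n\le\mathbb E\log\Big(N\sum_jp_j\mathbf 1\{\ell_j=\ell_J\}\Big)\le\mathbb E\log(1+Np_J)\le4e^{-n\delta}+\mathbb P[E^c]\log(1+N).$$
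This tends to zero because $\log N=O(n)$.

Some sequence of codes thus has $\epsilon_n+\nu_n\to0$, and it achieves $(R-4\delta,r+3\delta)$. Let $\delta\downarrow0$. ∎

We will choose the noise as follows. For numbers $b>(1+\mu)a>0$ and $\beta=b/a-1$, direct substitution shows that
$$q=\frac{\mu ab}{b-(1+\mu)a}\quad\text{satisfies}\quad\frac12\log\frac{q+a}q=f_\mu(\beta),\qquad\frac12\log\frac{q+b}{q+a}=g_\mu(\beta).\tag{6}$$

## V. Converse for Gaussian Sources and Proof of Theorem 2

**Lemma 3.** *Let $X,Y,Z$ and $\beta_i$ be as in Theorem 2. Every pair of the form (2) satisfies $k-\mu c\le\sum_i\varphi_\mu(\beta_i)$.*

*Proof.* After an invertible linear map on $X$, we have $\mathbf\Sigma_{X|Y}=\mathbf I$ and $\mathbf\Sigma_{X|Z}=\operatorname{diag}(1+\beta_i)$. Put
$$t_i=\frac1{1+\max\{\beta_i,\mu\}},\qquad\mathbf D=\operatorname{diag}\big(t_i(1+\beta_i)\big).$$
Then $\mathbf D\preceq\mathbf\Sigma_{X|Y}$ and $\mathbf D\preceq\mathbf\Sigma_{X|Z}$.

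The error $X-\mathbb E[X|Y]$ is independent of $Y$. Split it into two independent Gaussian parts, one of which, $N'$, has covariance $\mathbf D$. This writes $X=Y'+N'$ with $N'$ independent of $(Y',Y)$. Generating $V$ from $X$, we get a Markov chain $V-X-Y'-Y$.

The same construction with $Z$ gives a chain $V-X-Y'-Z$, with the same law of $(V,X,Y')$. In this second construction, put $I_1=I(V;Y'|Z)$ and $I_2=I(V;X|Z)$. The two chains give
$$k\le H(K|W,Z)-H(K|W,Y')=I(K;Y'|W,Z)\le I_1,$$
$$c\ge H(V|Y')-H(V|X)=I_2-I_1.$$
It remains to bound $(1+\mu)I_1-\mu I_2$.

Consider $X-\mathbb E[X|Z]$ and $Y'-\mathbb E[X|Z]$, which are jointly independent of $Z$. Their coordinates with $\beta_i=-1$ vanish, and we discard them. If none remain, then $I_1=I_2=0$ and we are done. Otherwise, scale the remaining $m$ coordinates to unit variance and call the two vectors $\xi$ and $\eta$.

The pairs $(\xi_i,\eta_i)$ are independent, with correlations $\sqrt{1-t_i}$. Thus
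$$\eta_i=\sqrt{1-t_i}\,\xi_i+\sqrt{t_i}\,\zeta_i,$$
where $\zeta$ is standard Gaussian and independent of $(X,Z)$, hence of $(X,Z,V)$. Also $h(\eta|V,Z)=\frac m2\log(2\pi e)-I_1$ and $h(\xi|V,Z)=\frac m2\log(2\pi e)-I_2$. Fact 2 therefore gives
$$e^{-2I_1/m}\ge e^{-2I_2/m}\prod_i(1-t_i)^{1/m}+\prod_it_i^{1/m}.$$
Apply the weighted AM–GM inequality $(x+y)^{1+\mu}\ge(1+\mu)^{1+\mu}(x/\mu)^\mu y$ to the right side, and take logarithms:
$$(1+\mu)I_1-\mu I_2\le-\frac12\sum_i\Big[(1+\mu)\log(1+\mu)+\mu\log\frac{1-t_i}\mu+\log t_i\Big].$$
By (3), the right side is $\sum_i\varphi_\mu(\max\{\beta_i,\mu\})=\sum_i\varphi_\mu(\beta_i)$. ∎

*Proof of Theorem 2.* For blocks of length $n$, each eigenvalue is repeated $n$ times. Lemma 3 gives $k_n-\mu c_n\le n(R_\mu-\mu r_\mu)$, and Lemma 1 turns this into the inequality in (4).

For achievability, use the coordinates in the proof of Lemma 3. Let $\tilde X$ consist of those with $\beta_i>\mu$; if there are none, the target is the trivial pair $(0,0)$. Add independent noise to each, with the variance $q$ given by (6) for $a=1$ and $b=1+\beta_i$. By (5), (6) and Lemma 2, the pair $(R_\mu,r_\mu)$ is achievable. ∎

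## VI. Toeplitz Determinants and Proof of Theorem 3

The next lemma accounts for the finite observation window.

**Lemma 4.** *We have $\mathbf\Sigma_{X^n|Y^n}\succeq\mathbf T_n(a)$. Suppose $s$ is real, even and integrable, $a+s\ge0$, and $\log(a+s)$ is integrable. Then*
$$\tfrac1n\log\det\big(\mathbf\Sigma_{X^n|Y^n}+\mathbf T_n(s)\big)\to\langle\log(a+s)\rangle.$$
*The same holds with $(Z,b)$ in place of $(Y,a)$.*

*Proof.* By orthogonality, $\mathbf\Sigma_{X^n|Y^n}=\mathbf T_n(a)+\mathbf E_n$, where $\mathbf E_n\succeq0$ is the covariance of $\mathbb E[X^n|\mathbb Y]-\mathbb E[X^n|Y^n]$. The diagonal entries of $\mathbf E_n$ are at most $\operatorname{Var}X_0$. All but $2m$ of them are at most
$$\operatorname{Var}(X_0|Y_{-m},\dots,Y_m)-\operatorname{Var}(X_0|\mathbb Y),$$
which tends to zero as $m\to\infty$. Hence $\operatorname{tr}\mathbf E_n=o(n)$.

For $\varepsilon>0$, monotonicity and concavity of $\log\det$ give
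$$\log\det\mathbf T_n(a+s)\le\log\det\big(\mathbf T_n(a+s)+\mathbf E_n\big)\le\log\det\mathbf T_n(a+s+\varepsilon)+\frac{\operatorname{tr}\mathbf E_n}\varepsilon.$$
Divide by $n$, apply Fact 3, and let $\varepsilon\downarrow0$. ∎

*Proof of Theorem 3: achievability.* Define $q(\omega)$ by the formula in (6) where $\beta(\omega)>\mu$, and put $q=\infty$ elsewhere. For an integer $m\ge1$, let $q_m=\min\{q,m\}+1/m$. Take $\tilde X=X^n$ and $\mathbf\Sigma_Q=\mathbf T_n(q_m)$. By (5) and Lemmas 2 and 4, the pair $(\langle\hat g_m\rangle,\langle\hat f_m\rangle)$ is achievable, where
$$\hat f_m=\frac12\log\frac{q_m+a}{q_m},\qquad\hat g_m=\frac12\log\frac{q_m+b}{q_m+a}.$$
Almost everywhere, $\hat g_m\to g_\mu(\beta)$ and $\lim\hat f_m\le f_\mu(\beta)$. This includes the points with $a=0<b$, where $\hat f_m=0$ and $\hat g_m\to\infty$. Since $q_m\ge\min\{q,1\}$,
$$-\hat g_m\le\hat f_m\le\tfrac12\log(1+1/\mu)+a/2.$$
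The right side is integrable, so Fatou's lemma gives $\liminf\langle\hat g_m\rangle\ge R_\mu$ and $\limsup\langle\hat f_m\rangle\le r_\mu$. As $\mathcal R$ is closed, $R(r_\mu)\ge R_\mu$.

*Converse.* We may assume $R_\mu<\infty$. Then $\log^+(b/a)$ is integrable, and so is $\log a=\log\max\{a,b\}-\log^+(b/a)$. Put
$$b'=\max\{b,(1+\mu)a\},\qquad\mathbf A=\mathbf T_n(a),\qquad\mathbf B=\mathbf\Sigma_{X^n|Z^n}+\mathbf T_n(b'-b).$$
By Lemma 4,
$$0\prec\mathbf A\preceq\mathbf\Sigma_{X^n|Y^n},\qquad\mathbf B\succeq\mathbf\Sigma_{X^n|Z^n},\qquad\mathbf B\succeq\mathbf T_n(b')\succeq(1+\mu)\mathbf A.$$
Apply the Courant–Fischer formula to the quotient $x^\top\mathbf Bx/x^\top\mathbf Ax$. The ordered eigenvalues of $\mathbf A^{-1}\mathbf B$ dominate those of $\mathbf\Sigma_{X^n|Y^n}^{-1}\mathbf\Sigma_{X^n|Z^n}$, and all are at least $1+\mu$. Since $\varphi_\mu$ is nondecreasing, we may use these larger eigenvalues in Lemma 3. Formula (3) applies to each of them, so the sum reduces to three determinants:
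$$k_n-\mu c_n\le\frac{1+\mu}2\log\det\frac{\mathbf B}{1+\mu}-\frac\mu2\log\det\frac{\mathbf B-\mathbf A}\mu-\frac12\log\det\mathbf A.$$

The functions $b'$ and $b'-a$ are integrable and at least $\mu a$, so their logarithms are integrable. Apply Lemma 4 for $(Z,b)$ with $s=b'-b$ and with $s=b'-b-a$, and apply Fact 3 to $\mathbf A$. Divided by $n$, the bound converges to
$$\Big\langle\frac{1+\mu}2\log\frac{b'}{1+\mu}-\frac\mu2\log\frac{b'-a}\mu-\frac12\log a\Big\rangle=\big\langle\varphi_\mu(\max\{\beta,\mu\})\big\rangle=R_\mu-\mu r_\mu.$$
Lemma 1 now gives the inequality in (4). ∎

## VII. Discussion

The proof of Theorem 1 uses Fact 1, one cancellation and one data processing inequality. It needs no converse theorem for the factors, and no auxiliary variables beyond the key and message of the given code.

The Gaussian proofs use neither Theorem 1 nor Fact 1. Lemma 3 takes the place of the Gaussian optimality theorem of [3], the scalar formula, and the reduction to a product source. Lemma 2 bounds $\nu_n$ directly, so soft covering and the conversion from total variation to relative entropy are not needed. Its $\chi^2$ estimate does not depend on the covariances, which removes the need for uniform eigenvalue bounds. Finally, raising $b$ to $b'$ turns the converse into a statement about determinants. This is why Szegő's theorem suffices and the Wiener class assumption can be dropped.

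## Appendix: Fact 1 for General Alphabets

Round the probability vector $P_{V|X=x}$ to a fine finite net, and let Alice keep only the rounded vector. The joint law changes arbitrarily little in total variation. Since $V$ is finite-valued, $k$ and $c$ also change arbitrarily little. We may therefore assume that $X$ is finite.

The terms of (2) involving $Y$ or $Z$ are now expectations of continuous functions of the posteriors $P_{X|Y}$ and $P_{X|Z}$. Take a fine finite triangulation of the simplex of laws of $X$. Let Bob keep only the index $\bar Y$ of a cell containing $P_{X|Y}$. By convexity, $P_{X|\bar Y}$ lies in the same cell.

For Eve we use channel upgrading, a device familiar from [15]. Write $P_{X|Z=z}=\sum_v\lambda_v(z)\,v$ as a convex combination of the vertices of its cell. Given $Z$, draw $\bar Z=v$ with probability $\lambda_v(Z)$, and then draw $X$ from $v$. This preserves $P_{XZ}$ and makes $X-\bar Z-Z$ a Markov chain. Moreover, $P_{X|\bar Z}$ lies in the same cell as $P_{X|Z}$.

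By uniform continuity, the finite source $(X,\bar Y,\bar Z)$ has nearly the same pair $(k,c)$. Any scheme for it works for $(X,Y,Z)$, with the same $\epsilon_n$ and no larger $\nu_n$. The finite case and the closedness of $\mathcal R$ complete the proof. ∎
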